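\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,booktabs,enumitem}
\allowdisplaybreaks
\newcommand{\E}{\mathsf{E}}
\newcommand{\p}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Exact minimax rates for detecting and locating a change\\ in high-dimensional linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants, the minimax detection boundary for a single change in a Gaussian linear model with known design covariance, for every sample size $n$, dimension $p$ and sparsity $s$. The boundary is $\min\{n,\,L+s\log(1+\sqrt{pL}/s)\}$, where $L=\log\log(16+n/p)$. The iterated logarithm is thus one of $n/p$ and not of $n$, and the dense rate $\sqrt{p\log\log n}$ of Cho and Li can be improved to $\sqrt p$ when $p\ge n$. We also determine the signal strength needed to locate the change with any prescribed precision, down to the detection boundary, which Cho and Li left open. A single procedure, based on scanning signs of projected covariances, attains the detection boundary and the optimal relative precision without knowing the sparsity, the noise level or the size of the coefficients. When the covariance is unknown and $n^{1+\nu}\le p\le n^{2-\nu}$, we show that both the factor $\sqrt{\log\log n}$ and the condition number of the covariance are necessary for dense changes.
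\end{abstract}

\section{Introduction}

Most methods for finding changes in a high-dimensional regression assume sparsity, either of the coefficients (Rinaldo et al., 2021; Li et al., 2023; Xu et al., 2024) or of their difference (Gao and Wang, 2022). Cho and Li (2025) began the minimax study of the problem across all levels of sparsity. We work in their model with at most one change,
\begin{equation}\label{eq:model}
Y_t=x_t^\top\bigl(\beta_0\I_{\{t\le\theta\}}+\beta_1\I_{\{t>\theta\}}\bigr)+\varepsilon_t,\qquad t\in[n]=\{1,\dots,n\},
\end{equation}
where all $x_t\sim\mc N_p(0,\Sigma)$ and $\varepsilon_t\sim\mc N(0,\sigma^2)$ are independent, $\Sigma\ne0$ and $\sigma>0$. The number of changes is $q\in\{0,1\}$. When $q=1$, put $\delta=\beta_1-\beta_0$, $\Delta=\min(\theta,n-\theta)$ and
\[
\Psi=\max\bigl(|\Sigma^{1/2}\beta_0|_2,|\Sigma^{1/2}\beta_1|_2,\sigma\bigr),\qquad
\kappa=|\Sigma^{1/2}\delta|_2/\Psi\le2,\qquad s=|\Sigma^{1/2}\delta|_0 .
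\]
Cho and Li call $s$ the inherent sparsity. We call $\Delta\kappa^2$ the energy of the change.

Their bounds on the detectable energy, recalled in Table~\ref{tab}, leave three gaps. For sparse changes, the logarithmic factors in the lower and upper bounds differ. For dense changes, both bounds read $\sqrt{p\log\log n}$, but they hold on disjoint ranges: the lower bound needs $p\le n^{2\nu}$ with $\nu<1/2$, and the upper bound needs $p\ge n$. Lastly, near-optimal localisation is obtained only for energies above $|\delta|_0^2\log(p\vee n)$, and their Section~4.2 poses the case of weaker signals as an open problem.

\begin{table}[t]
\caption{Bounds on the energy $\Delta\kappa^2$ needed for detection. In the first three rows $\Sigma$ is known, and the last column is to be truncated at $n$. Starred bounds were proved only when they are at most $n^\nu$, $\nu<1/2$. In the last row, $\Sigma$ is unknown with condition number at most $K$, and $n^{1+\nu}\le p\le n^{2-\nu}$.}\label{tab}
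\centering\small
\begin{tabular}{lccc}
\toprule
&\multicolumn{2}{c}{Cho and Li (2025)}&This paper\\
\cmidrule(lr){2-3}\cmidrule(lr){4-4}
Regime&Lower bound&Upper bound&Both bounds\\
\midrule
Sparse&$s\log\bigl(\frac{ep\log\log n}{s^2}\bigr)^*$&$s\log(p\log n)$&$s\log\bigl(\frac{epL}{s^2}\bigr)+L$\\[3pt]
Dense, $p<n$&$\sqrt{p\log\log n}^{\,*}$&$\sqrt{n\log\log n}$&$\sqrt{p\log\log(16+n/p)}$\\[3pt]
Dense, $p\ge n$&--&$\sqrt{p\log\log n}$&$\sqrt p$\\[3pt]
$s$ and $\Sigma$ unspecified&--&$K\sqrt{p\log\log n}$&$K\sqrt{p\log\log n}$\\
\bottomrule
\end{tabular}
\end{table}

All our rates are expressed through
\begin{equation}\label{eq:rho}
\rho_s(\ell)=\ell+s\log\Bigl(1+\frac{\sqrt{p\ell}}{s}\Bigr)\quad(\ell\ge1),\qquad L=\log\log\Bigl(16+\frac np\Bigr).
\end{equation}
The contributions are as follows, with $\Sigma$ known in (i) and (ii).
\begin{enumerate}[label=(\roman*)]
\item \emph{The detection boundary.} For all $n$, $p$ and $s$, the least detectable energy is of order $\min\{n,\rho_s(L)\}$ (Theorem~\ref{thm:det}). In particular, the dense lower bound of Cho and Li does not extend to $p\ge n$.
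\item \emph{Localisation at every signal strength.} The least energy that allows an error below $\epsilon\Delta$ is of order $\min\{n,\rho_s(L+1/\epsilon)\}$. We also find the rate for each order of magnitude of $\Delta$ (Theorem~\ref{thm:loc}). Without sparsity, the minimax error is of order
\[
\frac1{\kappa^2}+\frac{p}{\kappa^4\min(n,\,p+\Delta)} .
\]
\item \emph{An adaptive procedure.} The upper bounds come from a procedure whose only tuning parameter is its level, and which also applies when $\Sigma$ is unknown or singular (Theorem~\ref{thm:upper}).
\item \emph{The cost of an unknown covariance.} If $\Sigma$ is unknown and $n^{1+\nu}\le p\le n^{2-\nu}$, the dense upper bound of Cho and Li is optimal, including its dependence on the condition number (Theorem~\ref{thm:unknown}). So (i) fails without knowledge of $\Sigma$.
\end{enumerate}

The closest exact result concerns changes in a Gaussian mean, where Liu et al.\ (2021) found the boundary $\rho_s(\log\log(8n))$. We borrow their contrasts between initial and final blocks and their prior over dyadic scales. Matching the variance of the response in a lower bound goes back to Verzelen and Villers (2010) and Ingster et al.\ (2010). Projection on a thresholded direction learnt from a separate subsample is due to Wang and Samworth (2018), and location-dependent penalties appear in Verzelen et al.\ (2023). For tests based on a learnt classifier, see Gerber et al.\ (2023) and Kanrar et al.\ (2025). Dimension-dependent localisation rates for mean changes were found by Korostelev and Lepski (2008) and Fischer and Picard (2020); see also the discussion in Pilliat et al.\ (2023, Section~7.2). The recent method of Luo et al.\ (2026) covers general changes in moments, under a signal condition that is at least linear in the dimension.

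\paragraph{Notations.} We write $|\cdot|_r$ for the $\ell_r$-norm and $\|\cdot\|$ for the operator norm. The norm $|v|_{(k)}$ is the Euclidean norm of the $k$ entries of $v$ that are largest in modulus. The largest diagonal entry of $\Sigma$ is $\sigma_X^2$, and its smallest non-zero eigenvalue is $\sigma_*$. We put $v_i^2=\sigma^2+\beta_i^\top\Sigma\beta_i$, $\ell_\Delta=\log\log(8n/\Delta)>1$ and, for $0<h\le\Delta$,
\begin{equation}\label{eq:R}
R_s(\Delta,h)=\min\Bigl\{\frac{\rho_s(\Delta/h)}{\Delta},\ \frac{\rho_s(n/h)}{n}+\frac1{\sqrt h}\Bigr\}.
\end{equation}
We use without comment that $\rho_s(\ell)$ increases in $s$ and $\ell$, and that $\rho_s(\ell)/\ell$ decreases in $\ell$. In particular, $\rho_s(\ell)\ge\ell+\log(1+\sqrt p)$ and $R_s(\Delta,h)\ge\rho_s(n/h)/n$.

\section{Minimax lower bounds}\label{sec:lower}

\subsection{Known covariance}

Fix a positive definite $\Sigma$, $\sigma>0$ and $s\in[p]$. Let $\mc P_0$ be the set of laws \eqref{eq:model} without a change. Let $\mc P_s(\tau)$ be the set of those with a change of inherent sparsity $s$ and energy at least $\tau$. In this subsection, $\eta\in(0,1)$ is arbitrary and $c_\eta>0$ depends on $\eta$ only.

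The first result compares two locations. A location $\theta_0=0$ means that there is no change, so the result serves both for detection and for localisation.

\begin{thm}\label{thm:two}
Let $0\le\theta_0<\theta_1\le n/2$ be integers, let $h=\theta_1-\theta_0$, and let $0<\kappa_0^2\le c_\eta\min\{1,R_s(\theta_1,h)\}$. There is a prior on pairs $(\beta_0,\beta_1)$ with inherent sparsity $s$ and $\kappa=\kappa_0$, such that the mixtures of \eqref{eq:model} with $\theta=\theta_0$ and with $\theta=\theta_1$ are within $\eta$ in total variation.
\end{thm}

Both mixtures may be far from pure noise, so the usual second moment computation does not suffice. We bound instead how well each observation between $\theta_0$ and $\theta_1$ can be predicted from the others. The second result gives the cost of not knowing the order of magnitude of $\theta$.

\begin{thm}\label{thm:scales}
Let $n\ge2^{10}p$. There is a prior on the laws in $\mc P_s(c_\eta\rho_s(L))$ with $\theta\le n/4$ whose mixture is within $\eta$, in total variation, of the law with $\beta_0=\beta_1=0$.
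\end{thm}

\subsection{Unknown covariance}

Theorem~\ref{thm:scales} yields no iterated logarithm when $p\ge n$. It reappears if $\Sigma$ is not given.

\begin{thm}\label{thm:unknown}
Fix $\nu\in(0,1/2)$, $K\ge2$ and $\sigma>0$, and let $n\to\infty$ with $n^{1+\nu}\le p\le n^{2-\nu}$. Let $\Sigma$ range over the positive definite matrices with condition number at most $K$. For testing no change against a change of unrestricted sparsity with
\[
\Delta\kappa^2\ge\tfrac15K\sqrt{p\log\log n},
\]
the minimax sum of the two error probabilities tends to one.
\end{thm}

\section{Upper bounds}\label{sec:upper}

\subsection{Learning the direction from the longer segment}

Covariance scanning treats \eqref{eq:model} as a change in the mean of $Y_tx_t$. This ignores that the noise variance is the same on both sides of $\theta$, which gives
\begin{equation}\label{eq:identity}
|\Sigma^{1/2}\delta|_2^2=2\beta_1^\top\Sigma\delta-(v_1^2-v_0^2)=-2\beta_0^\top\Sigma\delta+(v_1^2-v_0^2).
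\end{equation}
Hence either the variance of the response changes, or $\delta$ is correlated with \emph{both} $\beta_0$ and $\beta_1$. Cho and Li (2025, Appendix~A.4) discuss the first possibility. In the second, a useful direction can be learnt from the longer segment, which has at least $n/2$ observations. Changes near the ends of the sample are therefore easier to find than their energy suggests. This is the source of the second term in \eqref{eq:R}, and of the ratio $n/p$ in $L$.

\subsection{Sign scanning}\label{sec:proc}

Fix $\alpha\in(0,1)$ and let $n'=\lfloor n/3\rfloor$; if $n<6$, declare no change. For $r=1,2,3$, sample $r$ consists of $Z_i^{(r)}=(Y_{3(i-1)+r},x_{3(i-1)+r})$, $i\in[n']$. The \emph{halves} of a sample are its first and its last $\lfloor n'/2\rfloor$ observations. Let $\mc D$ be the set of powers of two in $[1,n'/2]$. Give $m\in\mc D$ the weight $\pi_m=1/\{j(j+1)\}$, where $j=\lfloor\log_2(n'/m)\rfloor$.

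\paragraph{Step 1: candidate sets, from sample 1.}
For $w\in\R^p$, let $A(w)=\{(y,x):y\,w^\top x>0\}$. Let $S_\lambda(u)=\operatorname{sign}(u)(|u|-\lambda)_+$, applied to each coordinate. Let $\wh\sigma_X^2$ be the largest empirical second moment of the $p$ regressors. To a statistic $U=\sum_ic_iY_ix_i$ attach $t_U=(\sum_ic_i^2Y_i^2)^{1/2}$ and a list of thresholds. The list starts with
\[
\lambda_1=0,\qquad \lambda_2=t_U\sqrt{2\log\max(1,p/n)},
\]
and continues with the numbers $2^jt_U$ with $j\in\mathbb Z$ and $\wh\sigma_X\le2^j\le\sqrt n\,\wh\sigma_X$, in increasing order. Form the following weighted sets.
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item For each half, $\{(y,x):|y|>\wh v\}$, where $\wh v^2$ is the mean of $Y_i^2$ over that half; weight $1/2$.
\item For $m\in\mc D$, the sets $A(S_{\lambda_l}(U_m))$, where $U_m$ is the mean of $Y_ix_i$ over the last $m$ observations minus that over the first $m$; weight $\pi_m/\{l(l+1)\}$.
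\item For each half, the sets $A(S_{\lambda_l}(U))$, where $U$ is the mean of $Y_ix_i$ over that half; weight $1/\{2l(l+1)\}$.
\item For each half, $A(\wh\beta)$, where $\wh\beta$ is the minimum norm least squares estimator on that half; weight $1/2$.
\item For each coordinate vector $\mathbf e_j$, the set $A(\mathbf e_j)$; weight $1/p$.
\end{enumerate}
Let $\pi(A)$ be one fifth of the listed weight, so that $\sum_A\pi(A)\le1$.

\paragraph{Step 2: detection, from sample 2.}
For each candidate $A$ and each $m\in\mc D$, put
\[
T(A,m)=\frac1{\sqrt m}\Bigl\{\sum_{i>n'-m}\I_A(Z_i^{(2)})-\sum_{i\le m}\I_A(Z^{(2)}_i)\Bigr\},\qquad
\zeta(A,m)=\sqrt{\log\frac{8}{\alpha\,\pi(A)\pi_m}} .
\]
Call $(A,m)$ \emph{significant} if $|T(A,m)|>2\zeta(A,m)$. If no pair is significant, return $\wh q=0$ and $\wh\theta=n$. Otherwise set $\wh q=1$, and let $(\wh A,\wh m)$ maximise $|T|$ among the significant pairs.

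\paragraph{Step 3: localisation, from sample 3.}
Let $m_0=\lceil\wh m/144\rceil$. Let $\wh a$ be the proportion of the first $m_0$ and last $m_0$ observations that fall in $\wh A$. Return $\wh\theta=3\wh k$, where $\wh k\in\{0,\dots,n'\}$ minimises
\[
k\mapsto\operatorname{sign}\bigl(T(\wh A,\wh m)\bigr)\sum_{i\le k}\bigl\{\I_{\wh A}(Z_i^{(3)})-\wh a\bigr\}.
\]

\begin{thm}\label{thm:upper}
If the observations are independent and identically distributed, with any law, then $\p(\wh q=1)\le\alpha$. Further, there is a constant $C_*$ depending only on $\alpha$ with the following property. Assume \eqref{eq:model} with $q=1$, let $0<h\le\Delta/\ell_\Delta$, and suppose that one of these conditions holds:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\Delta|\Sigma\delta|_{(k)}^2\ge C_*\|\Sigma\|\Psi^2\rho_k(\Delta/h)$ for some $k\in[p]$;
\item $\Delta|\Sigma\delta|_\infty^2\ge C_*\sigma_X^2\Psi^2(\Delta/h+\log p)$;
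\item $\kappa^2\ge C_*\{\rho_s(n/h)/n+h^{-1/2}\}$, and either $\Sigma^2=\Sigma$ or $\operatorname{rank}(\Sigma)\le n/20$.
\end{enumerate}
Then $\p(\wh q=1,\ |\wh\theta-\theta|\le h)\ge1-\alpha$.
\end{thm}

Condition (b) is the counterpart of the condition for Cho and Li's sparse method McScan, and (a) with $k=p$ of that for their dense method QcScan. We work throughout at a fixed error probability, as in the definition of a minimax boundary; their upper bounds are stated with error probability $O(1/\log n)$.

Let $K=\|\Sigma\|/\sigma_*$. Taking the inner product with the $s$-sparse vector $\Sigma^{1/2}\delta$ shows that $|\Sigma\delta|_{(s)}\ge\sqrt{\sigma_*}\,|\Sigma^{1/2}\delta|_2$. If $\Sigma$ is known, we may replace $x_t$ by $(\Sigma^{1/2})^\dagger x_t$, with $\dagger$ the pseudoinverse. This whitening preserves $s$ and $\kappa$, and turns the covariance into an orthogonal projection. We obtain the following.

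\begin{cor}\label{cor:upper}
For $0<h\le\Delta/\ell_\Delta$, we have $\p(\wh q=1,|\wh\theta-\theta|\le h)\ge1-\alpha$ in each of these cases:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\Sigma$ is known, the regressors are whitened, and $\kappa^2\ge C_*R_s(\Delta,h)$;
\item $\Sigma$ is unknown, its rank is at most $n/20$, and $\kappa^2\ge C_*KR_s(\Delta,h)$;
\item $\Sigma$ is unknown and arbitrary, and $\Delta\kappa^2\ge C_*K\rho_s(\Delta/h)$.
\end{enumerate}
\end{cor}

\section{Minimax rates and computational complexity}\label{sec:rates}

In Theorems~\ref{thm:det} and~\ref{thm:loc}, $\sigma$ and a positive definite $\Sigma$ are fixed. The constants in $\asymp$ depend on $\alpha$ only, and a supremum over an empty class is zero.

\subsection{Detection}

Let $\tau_{\rm det}$ be the infimum of the $\tau>0$ for which some test $\psi$ satisfies
\[
\sup_{\p\in\mc P_0}\E_\p\psi+\sup_{\p\in\mc P_s(\tau)}\E_\p(1-\psi)\le\alpha .
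\]

\begin{thm}\label{thm:det}
For all $\alpha\in(0,1)$, $n\ge2$ and $1\le s\le p$,
\[
\tau_{\rm det}\asymp\min\{n,\rho_s(L)\},\qquad\text{where}\quad
\rho_s(L)\asymp\begin{cases}s\log(epL/s^2)+L&\text{if }s<\sqrt{pL},\\ \sqrt{pL}&\text{if }s\ge\sqrt{pL}.\end{cases}
\]
Sign scanning on the whitened data attains this rate for all $s$ and $\sigma$ simultaneously.
\end{thm}

The truncation at $n$ reflects that the energy never exceeds $2n$. There is no conflict with the dense lower bound of Cho and Li, because $L\asymp\log\log n$ on the range where it is proved.

\subsection{Localisation}

Let $\kappa_{\rm loc}(D,h)$ be the infimum of the $\kappa_0>0$ for which some estimator has $\p(|\wh\theta-\theta|\ge h)\le\alpha$ under every law with inherent sparsity $s$, $D/2\le\Delta\le D$ and $\kappa\ge\kappa_0$. Let $\tau_{\rm loc}(\epsilon)$ be the infimum of the $\tau>0$ for which some estimator has $\p(|\wh\theta-\theta|\ge\epsilon\Delta)\le\alpha$ throughout $\mc P_s(\tau)$.

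\begin{thm}\label{thm:loc}
Let $\alpha\in(0,1/2)$ and $1\le s\le p$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For all integers $h\ge1$ and $4h\le D\le n/2$, we have $\kappa^2_{\rm loc}(D,h)\asymp\min\{1,R_s(D,h)\}$.
\item For all $n\ge16$ and $\epsilon\in(0,1/8]$, we have $\tau_{\rm loc}(\epsilon)\asymp\min\{n,\rho_s(L+1/\epsilon)\}$.
\end{enumerate}
\end{thm}

Sign scanning attains (ii) for all $s$ and $\epsilon$ at once, and it attains (i) for all $h\le D/\ell_D$ at once. For larger $h$ in (i), we restrict its scales to those near $D$.

For $s=p$ we have $\rho_p(\ell)\asymp\ell+\sqrt{p\ell}$, so that
\[
R_p(\Delta,h)\asymp\frac1h+\sqrt{\frac{p}{h\min(n,p+\Delta)}} .
\]
Solving for $h$ gives the error stated in the Introduction, as long as it is below a constant multiple of $\Delta$. When $p\ge n$, this error is $\kappa^{-2}\{1+p/(n\kappa^2)\}$, whereas the guarantee for QcScan is $\kappa^{-2}\sqrt{p\log\log n}$.

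For general $s$, the inequality $1+\sqrt{p\ell}/s\le(1+\sqrt{p/s})(1+\sqrt{\ell/s})$ gives $\rho_s(\ell)\le3\ell$ when $\ell\ge s\log(ep/s)$. By Corollary~\ref{cor:upper}(iii), even for unknown $\Sigma$,
\[
\Delta\kappa^2\ge3C_*K\max\{s\log(ep/s),\ell_\Delta\}\quad\Longrightarrow\quad
\p\bigl(|\wh\theta-\theta|\le3C_*K\kappa^{-2}\bigr)\ge1-\alpha .
\]
If $\Sigma$ is positive definite, $s$ may be replaced here by $k=|\delta|_0$, since $|\Sigma\delta|_{(k)}\ge\delta^\top\Sigma\delta/|\delta|_2\ge\sqrt{\sigma_*}|\Sigma^{1/2}\delta|_2$. For bounded $K$, this replaces the quadratic dependence on $|\delta|_0$ in Proposition~10 of Cho and Li by a linear one, and the error has no logarithmic factor.

\subsection{Unknown covariance}

Suppose that $\Sigma$ is unknown and has bounded condition number. If $p\le n/20$, the rates in Theorems~\ref{thm:det} and~\ref{thm:loc} are unchanged, because part (ii) of Corollary~\ref{cor:upper} can replace part (i) in their proofs. For any $p$, part (iii) gives detection at an energy of order $K\rho_s(\log\log(8n))$. In the setting of Theorem~\ref{thm:unknown}, this matches the lower bound. In the remaining cases with unknown $\Sigma$ and $p>n/20$, our detection bounds can differ by a factor of order $K\sqrt{\log\log(8n)}$, and we do not determine the exact rate there.

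\subsection{Runtime}

Families (F2) and (F3) contain $O(\log^2n)$ sets, each evaluated in $O(np)$ operations, while (F1) and (F5) cost $O(np)$ in total. Without (F4), the runtime is therefore $O(np\log^2n)$. The two least squares fits in (F4) are used only for the low-rank case of condition (c), so they can be omitted when $\Sigma$ is known. The numerical constants in the procedure were chosen to keep the proofs short.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\small}
\item Cho, H. and Li, H. (2025). Covariance scanning for adaptively optimal change point detection in high-dimensional linear models. arXiv:2507.02552.
\item Fischer, A. and Picard, D. (2020). On change-point estimation under Sobolev sparsity. \emph{Electron. J. Stat.} 14, 1648--1689.
\item Gao, F. and Wang, T. (2022). Sparse change detection in high-dimensional linear regression. arXiv:2208.06326.
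\item Gerber, P. R., Han, Y. and Polyanskiy, Y. (2023). Minimax optimal testing by classification. arXiv:2306.11085.
\item Ingster, Y. I., Tsybakov, A. B. and Verzelen, N. (2010). Detection boundary in sparse regression. \emph{Electron. J. Stat.} 4, 1476--1526.
\item Kanrar, R., Jiang, F. and Cai, Z. (2025). Model-free change-point detection using AUC of a classifier. \emph{J. Mach. Learn. Res.} 26.
\item Korostelev, A. and Lepski, O. (2008). On a multi-channel change-point problem. \emph{Math. Methods Statist.} 17, 187--197.
\item Li, W., Wang, D. and Rinaldo, A. (2023). Divide and conquer dynamic programming: an almost linear time change point detection methodology in high dimensions. arXiv:2301.10942.
\item Liu, H., Gao, C. and Samworth, R. J. (2021). Minimax rates in sparse, high-dimensional change point detection. \emph{Ann. Statist.} 49, 1081--1112.
\item Luo, X., Xu, C., Xu, H., Madrid Padilla, C. M. and Wang, D. (2026). Optimal detection of general moment changes: simultaneous mean and covariance change detection and beyond. arXiv:2609.36594.
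\item Pilliat, E., Carpentier, A. and Verzelen, N. (2023). Optimal multiple change-point detection for high-dimensional data. \emph{Electron. J. Stat.} 17, 1240--1315.
\item Rinaldo, A., Wang, D., Wen, Q., Willett, R. and Yu, Y. (2021). Localizing changes in high-dimensional regression models. \emph{AISTATS}; arXiv:2010.10410.
\item Verzelen, N., Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2023). Optimal change-point detection and localization. \emph{Ann. Statist.} 51, 1586--1610.
\item Verzelen, N. and Villers, F. (2010). Goodness-of-fit tests for high-dimensional Gaussian linear models. \emph{Ann. Statist.} 38, 704--752.
\item Wang, T. and Samworth, R. J. (2018). High dimensional change point estimation via sparse projection. \emph{J. R. Stat. Soc. B} 80, 57--83.
\item Xu, H., Wang, D., Zhao, Z. and Yu, Y. (2024). Change-point inference in high-dimensional regression models under temporal dependence. \emph{Ann. Statist.} 52, 999--1026.
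\end{list}

\appendix
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\section{Proofs}

\subsection{Proofs for the results in Section~\ref{sec:lower}}

We use $\TV\le\sqrt{\KL/2}$, $\KL\le\chi^2$ and $\TV\le\sqrt{\chi^2}/2$. Let $\varphi_V$ be the density of $\mc N(0,V)$. For symmetric $A,A'$ of operator norm less than one, a Gaussian integral gives
\begin{equation}\label{eq:det}
\int\varphi_{I+A}\,\varphi_{I+A'}/\varphi_I=\det(I-AA')^{-1/2}.
\end{equation}
If $A=\left(\begin{smallmatrix}0&u^\top\\u&0\end{smallmatrix}\right)$, and $A'$ is formed in the same way from $u'$, this equals $(1-\ip u{u'})^{-1}$.

For Theorems~\ref{thm:two} and~\ref{thm:scales}, whitening and rescaling reduce the problem to $\Sigma=I$ and $\sigma=1$. Take $s$ disjoint blocks of $m=\lfloor p/s\rfloor\ge p/(2s)$ coordinates. The \emph{block prior of radius $r$} is the law of $u=b\sum_{i\le s}f_i$. Here $b=r/\sqrt s$, and the $f_i$ are independent, with $f_i$ uniform on the $2m$ signed coordinate vectors of block $i$. Thus $|u|_0=s$ and $|u|_2=r$.

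Let $P_u$ be the law of one observation with coefficient $u$, and let $\bar P^N$ be the mixture of $P_u^{\otimes N}$ under this prior. Let $Q$ be the law of independent $Y\sim\mc N(0,1+r^2)$ and $x\sim\mc N_p(0,I)$.

\subsubsection{Proof of Theorem~\ref{thm:two}}

Let $c\le1/6$ and $\kappa_0^2\le(c/2)\min\{1,R_s(\theta_1,h)\}$. Write $M_0$ and $M_1$ for the mixtures at $\theta_0$ and $\theta_1$. Since $\min(a_1,a_2+a_3)\le a_2+\min(a_1,a_3)$ for non-negative numbers, one of two cases holds.

\emph{Case 1: $\kappa_0^2\le c\rho_s(n/h)/n$.} Take $\beta_1=-\beta_0=u$ with $r=\kappa_0/2$, so that $\Psi=1$ and $\kappa=\kappa_0$. The observations outside $(\theta_0,\theta_1]$ have the same joint law under $M_0$ and $M_1$. Let $M$ be the product of this law with $Q^{\otimes h}$ on $(\theta_0,\theta_1]$. Reversing the sign of $Y_t$ for $t\le\theta_i$, and then reordering the observations, turns $M_i$ into $\bar P^n$ and $M$ into $\bar P^{n-h}\otimes Q^{\otimes h}$. Lemma~\ref{lem:pred} gives $\TV(M_i,M)\le2\sqrt c$ for $i=0,1$. Hence $\TV(M_0,M_1)\le4\sqrt c$.

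\emph{Case 2: $\kappa_0^2\le c\min\{\rho_s(\theta_1/h)/\theta_1,h^{-1/2}\}$.} Take $\beta_0=u$ and $\beta_1=0$ with $r=\kappa_0$. Then $M_i=\bar P^{\theta_i}\otimes P_0^{\otimes(n-\theta_i)}$. We have $\KL(Q\|P_0)=\{r^2-\log(1+r^2)\}/2\le r^4/4$. By Lemma~\ref{lem:pred} with $N=\theta_1$,
\[
\TV(M_0,M_1)\le2\sqrt c+\TV(Q^{\otimes h},P_0^{\otimes h})\le2\sqrt c+\sqrt{hr^4/8}\le3\sqrt c .
\]
In both cases, $c=\eta^2/16$ suffices.\qed

\subsubsection{Proof of Theorem~\ref{thm:scales}}

Let $c\le1/6$ and $\tau=c\rho_s(L)\le2cL\sqrt p$. Draw $\theta$ uniformly from the powers of two in $[\sqrt{np},n/4]$. As $n/p\ge2^{10}$, their number $J$ satisfies
\[
J\ge\tfrac12\log_2(n/p)-3\ge\tfrac15\log_2(n/p)\ge e^L/4 .
\]
Given $\theta$, take $\beta_1=0$ and draw $\beta_0=u$ from the block prior with $r^2=\tau/\theta$. Then $\theta r^4\le4c^2L^2\sqrt{p/n}\le c^2$. In particular $r^2\le1/6$, $\Psi=1$, and the energy is $\tau$.

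Replace the noise variance of the first $\theta$ observations by $1-r^2$. The Kullback--Leibler divergence from the original to the modified law is at most $\theta r^4$, so the mixture moves by at most $c$ in total variation. Let $\wt M$ be the modified mixture. By \eqref{eq:det},
\[
1+\chi^2(\wt M\|P_0^{\otimes n})=\E(1-\ip u{u'})^{-\min(\theta,\theta')},
\]
where $(\theta,u)$ and $(\theta',u')$ are independent draws. For $|x|\le1/2$, $N\ge1$ and $t=\operatorname{artanh}x$,
\[
\tfrac12\{(1-x)^{-N}+(1+x)^{-N}\}=\cosh^N(t)\cosh(Nt)\le\cosh(2Nt)\le\cosh(3Nx).
\]
Given $\theta=2^j$ and $\theta'=2^{j'}$, we have $\min(\theta,\theta')\ip u{u'}=2^{-|j-j'|/2}W$, where $W=(\tau/s)\sum_i\ip{f_i}{f_i'}$ is symmetric. The function $F(x)=\E e^{3xW}$ is convex and $F(0)=1$. Therefore
\[
\chi^2(\wt M\|P_0^{\otimes n})\le\frac1{J^2}\sum_{j,j'}\{F(2^{-|j-j'|/2})-1\}\le\frac{F(1)-1}{J}\sum_{l\in\mathbb Z}2^{-|l|/2}\le\frac{6\{F(1)-1\}}J .
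\]

We claim that $\log F(1)\le6cL$. If $\tau\le2cL$, this follows from $|W|\le\tau$. Otherwise $\tau\le2cs\log(1+y)$ with $y=\sqrt{pL}/s$. Using $\cosh x-1\le(e^x-1)^2/2$ for $x\ge0$ and $(1+y)^{6c}-1\le6cy$, we get
\[
\log F(1)\le\frac sm\{\cosh(3\tau/s)-1\}\le\frac{s^2}p(6cy)^2=36c^2L\le6cL .
\]
By convexity, $e^{6cL}-1\le6ce^L$. The $\chi^2$-divergence is thus at most $144c$, and the original mixture is within $c+6\sqrt c$ of $P_0^{\otimes n}$. Take $c=\eta^2/49$.\qed

\subsubsection{Proof of Theorem~\ref{thm:unknown}}

\paragraph{Step 1: the priors.}
Let $k=\lfloor p/2\rfloor$. Let $u$ and $w$ be supported on two disjoint blocks of $k$ coordinates, with independent uniform entries $\pm k^{-1/2}$. Put
\[
\tau=\tfrac15K\sqrt{p\log\log n},\qquad a^2=100\,\tau n^{\nu/4-1},\qquad\varsigma^2=3/(2K).
\]
Since $p\le n^{2-\nu}$, we have $a\to0$. We take the noise variance to be $1-a^2$ under both hypotheses; a common rescaling of the responses then gives any prescribed $\sigma$. Under the null, let $\Sigma=I$ and $\beta_0=\beta_1=aw$.

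Under the alternative, draw $\theta$ uniformly from the set $\mc G$ of powers of two in $[n^{1-\nu/4},n/4]$, which has $J\asymp\log n$ elements. Let $d=d_\theta=\sqrt{\tau/\theta}\le a/10$, and let $g\in(0,0.06)$ solve $(1+g^2)d=2ga$. Let $\Sigma$ be the identity on $\{u,w\}^\perp$, and in the basis $(u,w)$ let
\[
\Sigma=\begin{pmatrix}\varsigma^2&\varsigma g\\\varsigma g&1+g^2\end{pmatrix},\qquad
\Sigma\beta_0=\begin{pmatrix}\varsigma d\\a\end{pmatrix},\qquad\Sigma\beta_1=\begin{pmatrix}0\\a\end{pmatrix}.
\]
The eigenvalues of $\Sigma$ lie in $[0.9\varsigma^2,1.1]$, so its condition number is below $K$. Direct inversion gives
\[
\beta_1^\top\Sigma\beta_1=a^2,\qquad\beta_0^\top\Sigma\beta_0=(1+g^2)d^2-2gda+a^2=a^2,\qquad\delta^\top\Sigma\delta=(1+g^2)d^2 .
\]
Hence $\Psi\le1$ for large $n$, and the energy is at least $\tau$.

In every case the $Y_t$ are independent standard normal variables, independent of $(\theta,u,w)$. Let $\gamma_t$ be $\Sigma$ times the coefficient at time $t$. Given $Y=(Y_t)_t$ and the parameters, the $x_t$ are independent with laws $\mc N(Y_t\gamma_t,\Sigma-\gamma_t\gamma_t^\top)$. The \emph{surrogate} model replaces these laws by $\mc N(Y_t\gamma_t,I)$.

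\paragraph{Step 2: each mixture is close to its surrogate.}
Fix $\theta\in\mc G$, or consider the null. Let $\epsilon=1/(2K)$. For large $n$, the eigenvalues of $\Sigma-\gamma_t\gamma_t^\top$ lie in $[2\epsilon,1.1]$. We may therefore write $x_t=x_t'+x_t''$, with conditionally independent
\[
x_t'\sim\mc N(Y_t\gamma_t,\epsilon I),\qquad x_t''\sim\mc N\bigl(0,(1-\epsilon)(I+VB_tV^\top)\bigr).
\]
Here $V=[u,w]$, and $B_t$ is a deterministic symmetric $2\times2$ matrix with $\|B_t\|\le1-\epsilon$. The surrogate corresponds to $B_t=0$. It suffices to compare the joint laws of $(Y,x',x'')$, and these have the same marginal for $(Y,x')$.

Let $V$ and $\wt V$ be independent draws from the posterior given $(Y,x')$. Then $O=V^\top\wt V$ is diagonal, with entries $O_1=\ip u{\wt u}$ and $O_2=\ip w{\wt w}$. By \eqref{eq:det}, the two conditional laws of $x''$ satisfy
\[
1+\chi^2=\E\Bigl[\prod_t\det(I_2-B_tOB_tO)^{-1/2}\Bigm|Y,x'\Bigr]\le\E\bigl[e^{n(O_1^2+O_2^2)/\epsilon}\bigm|Y,x'\bigr],
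\]
because each factor is at most $\{1-(1-\epsilon)\|O\|^2\}^{-1}\le e^{\|O\|^2/\epsilon}$.

Now condition on $Y$ only, and assume that $|Y|_2^2\le2n$. The signs of $u$ and $w$ are observed in $x'$ through independent Gaussian channels, each with a signal-to-noise ratio $\lambda\le2na^2/(\epsilon k)$. So $O_1$ and $O_2$ are independent, and each is an average of $k$ independent signs. With $G\sim\mc N(0,1)$, the mean of these signs is $\E\tanh^2(\lambda+\sqrt\lambda G)\le2\lambda\le\mu_n:=4na^2/(\epsilon k)$. By Hoeffding's lemma, $O_i-\E(O_i\mid Y)$ is sub-Gaussian with variance proxy $1/k$. Thus
\[
\E\bigl[e^{nO_i^2/\epsilon}\bigm|Y\bigr]\le e^{2n\mu_n^2/\epsilon}\{1-4n/(\epsilon k)\}^{-1/2}\to1,
\]
since $n/p\to0$ and $n\mu_n^2=O(n^{1+\nu/2}p^{-1}\log\log n)\to0$. As $\p(|Y|_2^2>2n)\to0$, the total variation distance to the surrogate tends to zero, uniformly in $\theta$.

\paragraph{Step 3: the two surrogates are close.}
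Condition on $Y$. With probability tending to one, $\sum_{t\le\theta}Y_t^2\le2\theta$ for all $\theta\in\mc G$. In the surrogates, the regressors outside the block of $u$ have the same law under both hypotheses, and they are independent of those inside. Inside that block, the null is standard Gaussian noise, and the alternative adds the mean $\varsigma d_\theta Y_tu\I_{\{t\le\theta\}}$. Writing $\theta=2^j$ and $\theta'=2^{j'}$, we get
\begin{align*}
1+\chi^2&=\frac1{J^2}\sum_{\theta,\theta'}\E_{u,u'}\exp\Bigl(\varsigma^2d_\theta d_{\theta'}\ip u{u'}\sum_{t\le\min(\theta,\theta')}Y_t^2\Bigr)\\
&\le\frac1{J^2}\sum_{j,j'}\exp\Bigl(2^{-|j-j'|}\,\frac{2\varsigma^4\tau^2}k\Bigr).
\end{align*}
Since $k\ge p/3$, we have $2\varsigma^4\tau^2/k\le0.54\log\log n$. By convexity, $\chi^2\le3(\log n)^{0.54}/J\to0$. Together with Step~2, this shows that the total variation distance between the null and alternative mixtures tends to zero.\qed

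\subsubsection{Supporting lemmas}

\begin{lem}\label{lem:block}
Let $X\in\R^{N\times m}$ and $\varepsilon\in\R^N$ have independent standard normal entries. Let $Y=bXf+\varepsilon$, where $b^2\le1/6$ and $f$ is independent and uniform on $\{\pm\mathbf e_j:j\in[m]\}$. Put $\pi_j^\pm=\p(f=\pm\mathbf e_j\mid X,Y)$ and $\omega=(e^{3Nb^2}-1)/m$. Then
\[
\E\sum_j(\pi_j^+-\pi_j^-)^2\le\omega,\qquad\E\sum_j(\pi_j^++\pi_j^-)^2\le\omega+1/m .
\]
\end{lem}

\begin{proof}
Let $X_j$ be the $j$th column, let $a_j=b^2|X_j|_2^2$, and let $\bar a$ be the average of the $a_j$. Write $\E_0$ for expectation when $Y=\varepsilon$. The likelihood ratios with respect to that law are $\Lambda_j^\pm=\exp(\pm bX_j^\top Y-a_j/2)$. By Jensen's inequality, their sum $\Lambda$ is at least $2\sum_je^{-a_j/2}\ge2me^{-\bar a/2}$. Also $\E_0[(\Lambda_j^+\mp\Lambda_j^-)^2\mid X]=2(e^{a_j}\mp e^{-a_j})$. As $\pi_j^\pm=\Lambda_j^\pm/\Lambda$ and the data have density $\Lambda/(2m)$,
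\[
\E\sum_j(\pi_j^+\mp\pi_j^-)^2=\E_0\frac{\sum_j(\Lambda_j^+\mp\Lambda_j^-)^2}{2m\Lambda}\le\frac1m\E\Bigl[e^{\bar a/2}\,\frac{e^{a_1}\mp e^{-a_1}}2\Bigr].
\]
Now use $\sinh a\le e^a-1$ and $\cosh a\le e^a$. By convexity and exchangeability,
$\E e^{a_1+\bar a/2}\le\E e^{3a_1/2}=(1-3b^2)^{-N/2}\le e^{3Nb^2}$, and both claims follow.
\end{proof}

\begin{lem}\label{lem:pred}
Let $1\le h\le N$ be integers, let $c\le1/6$, and let $r^2\le\min\{1/6,\,c\rho_s(N/h)/N\}$. Then $\TV(\bar P^N,\bar P^{N-h}\otimes Q^{\otimes h})\le2\sqrt c$.
\end{lem}

\begin{proof}
By the chain rule, $\KL(\bar P^N\|\bar P^{N-h}\otimes Q^{\otimes h})$ is a sum of $h$ terms. Each is the expected divergence from $Q$ of the law of one observation given the $\sigma$-field $\mc F$ of the earlier ones. Let $u$ and $u'$ be independent draws from the posterior given $\mc F$. By $\KL\le\chi^2$ and \eqref{eq:det}, the term is at most
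\begin{equation}\label{eq:term}
\E\Bigl(1-\frac{\ip u{u'}}{1+r^2}\Bigr)^{-1}-1\le\E\ip u{u'}+2\E\ip u{u'}^2 .
\end{equation}
Here we used $(1-x)^{-1}\le1+x+2x^2$ for $|x|\le1/2$, and $\E\ip u{u'}=\E|\E(u\mid\mc F)|_2^2\ge0$. The right side of \eqref{eq:term} is at most $2r^2$.

For a second bound, write $\ip u{u'}=b^2\sum_i\xi_i$ with $\xi_i=\ip{f_i}{f_i'}$. With $\|\cdot\|_F$ the Frobenius norm,
\[
\E\xi_i=\E|\E(f_i\mid\mc F)|_2^2,\qquad\E\xi_i\xi_l=\E\|\E(f_if_l^\top\mid\mc F)\|_F^2 .
\]
By Jensen's inequality, these quantities can only increase if we condition instead on all $N$ observations and on all blocks of $u$ other than the $i$th. Subtracting the known blocks from the responses leaves the model of Lemma~\ref{lem:block}. Hence $\E\xi_i\le\omega$, $\E\xi_i\xi_l\le\omega$ for $l\ne i$, and $\E\xi_i^2\le\omega+1/m$. Since $b^2/m\le\omega/3$,
\[
\E\ip u{u'}\le r^2\omega,\qquad\E\ip u{u'}^2\le r^4\omega+r^2b^2/m\le r^2\omega/2 .
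\]
The full divergence is therefore at most $2hr^2\min(1,\omega)$.

If $r^2\le2c/h$, this is at most $4c$. Otherwise $Nb^2\le2c\log(1+y)$ with $y=\sqrt{pN/h}/s$. Then $r^2\le2csy/N$ and $\omega\le(2s/p)\{(1+y)^{6c}-1\}\le12csy/p$, so the divergence is at most $48c^2\le8c$. Pinsker's inequality completes the proof.
\end{proof}

\subsection{Proofs for the results in Section~\ref{sec:upper}}

Here $c$ and $C$ denote positive constants that depend at most on $\alpha$, and not on $C_*$. Let $\p_0$ and $\p_1$ be the laws of one observation before and after the change. Put
\[
\mu(A)=\p_1(A)-\p_0(A),\qquad g(w)=\frac{|w^\top\Sigma\delta|}{\Psi\,|\Sigma^{1/2}w|_2}\quad(0/0=0).
\]
Sample $r$ has a change point $\theta^{(r)}$ and a shorter segment length $\Delta_r$. For $\Delta\ge16$, we have $|3\theta^{(r)}-\theta|\le2$ and $\Delta/4\le\Delta_r\le\Delta/2$. The condition $h\le\Delta/\ell_\Delta$ will be used only through $h\le\Delta$ and
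\begin{equation}\label{eq:weights}
\log(1/\pi_m)\le C\Delta/h\qquad\text{for all powers of two }m\in[\Delta/8,\Delta/2].
\end{equation}

\subsubsection{Proof of Theorem~\ref{thm:upper}}

Condition on sample 1. Hoeffding's inequality gives $\p(|T-\E T|>x)\le2e^{-x^2}$ for every pair $(A,m)$. By a union bound, the event
\begin{equation}\label{eq:event}
\mc E=\bigl\{|T(A,m)-\E T(A,m)|\le\zeta(A,m)\text{ for all }(A,m)\bigr\}
\end{equation}
has probability at least $1-\alpha/4$. For identically distributed observations $\E T=0$, which proves the first claim.

Now let $q=1$. Since $\kappa\le2$, each of (a)--(c) implies $n\ge\Delta\ge h\ge C_*/4$ and $\log p\le8n/C_*$. Call an event \emph{likely} if its probability is at least $1-\alpha/20$ once $C_*$ is large enough. Each case below uses fewer than ten likely events, all concerning sample 1.

One half of sample 1 contains no change. Let its law be $\p_\iota$, where $\iota\in\{0,1\}$, and let $\wh v$ and $A_v$ be its statistic and set in (F1). By chi-squared tail bounds, the events
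\[
\wh v^2/v_\iota^2\in[1/2,2]\qquad\text{and}\qquad\wh\sigma_X/\sigma_X\in[1/2,2]
\]
are likely, and we work on them. Note that $\pi(A_v)=1/10$. By Lemmas~\ref{lem:sets} and~\ref{lem:scan}, it suffices to show that $\mu(A_v)^2\ge cC_*/h$, or to find a candidate $A(w)$ with
\begin{equation}\label{eq:goal}
g(w)^2\ge cC_*\max\Bigl\{\frac1h,\frac1\Delta\log\frac1{\pi(A(w))}\Bigr\}.
\end{equation}
Under (b), this holds for $w=\mathbf e_j$ with $|(\Sigma\delta)_j|=|\Sigma\delta|_\infty$. It remains to treat (a) and (c).

\paragraph{Choice of threshold.}
Under (a), let $\ell=\Delta/h$ and let $k$ be as in the condition. Under (c), let $\ell=n/h$ and $k=s$. Write $\rho=\rho_k(\ell)\le4n/C_*$ and $y=\sqrt{p\ell}/k$. Put $z=0$ if $y\le2$, and $z=\log(1+y)$ otherwise. In both cases,
\begin{equation}\label{eq:z}
\ell+kz\le\rho,\qquad\sqrt{p\ell}\,e^{-z}\le2\rho .
\end{equation}
Under $\p_i$, the law of $x$ given $Y$ is Gaussian, with mean $Y\Sigma\beta_i/v_i^2$ and covariance at most $\Sigma$. Given the responses, a statistic in (F2) or (F3) is therefore of the form
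\[
U=\gamma+\xi,\qquad\xi\sim\mc N(0,\Gamma),\quad\Gamma\preceq t_U^2\Sigma .
\]
Let $\lambda^*=0$ if $z=0$. Otherwise let $\lambda^*=2^jt_U$, where $3\sigma_X\sqrt z\le2^j<6\sigma_X\sqrt z$. This threshold depends on the responses only. Since $z\le4n/C_*$, it belongs to the list, at a position $l$ with $\log\{l(l+1)\}\le C(1+z)$.

Let $t$ be any number with $t^2\ge\|\Sigma\|t_U^2$. For $G\sim\mc N(0,1)$ and $x\ge0$, both $\p(|G|\ge x)$ and $\E(|G|-x)_+^2$ are at most $e^{-x^2/2}$. Hence, given the responses,
\begin{equation}\label{eq:noise}
\lambda^*\le6t\sqrt z,\qquad\p(|\xi_j|\ge\lambda^*)\le e^{-9z/2},\qquad\E|S_{\lambda^*}(\xi)|_2^2\le B^2,
\end{equation}
where, by \eqref{eq:z},
\begin{equation}\label{eq:B}
B:=t\sqrt p\,e^{-2z}\le\frac{2t\rho}{e^z\sqrt\ell}.
\end{equation}

\paragraph{Condition (a).}
Let $m$ be the largest power of two not exceeding $\Delta_1$. Take $U=U_m$ and $w=S_{\lambda^*}(U)$. Then
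\[
\gamma=\chi_1\Sigma\beta_1-\chi_0\Sigma\beta_0,\qquad t_U^2=(\chi_0v_0^2+\chi_1v_1^2)/m,
\]
where $m\chi_0$ and $m\chi_1$ are chi-squared with $m$ degrees of freedom. It is likely that $|\chi_i-1|\le C/\sqrt m\le1$ for $i=0,1$. We may then take $t^2=8\|\Sigma\|\Psi^2/m$, and we have $|\gamma-\Sigma\delta|_2\le Ct$. Fix responses with these properties.

Let $d=S_{\lambda^*}(\gamma+\xi)-S_{\lambda^*}(\xi)$ and $H=\ip d\gamma$. For each $j$, we have $d_j\gamma_j\ge0$ and $(|\gamma_j|-2\lambda^*)_+\le|d_j|\le|\gamma_j|$. Consequently $|d|_2^2\le H$, and
\[
H\ge H_0:=\sum_j|\gamma_j|(|\gamma_j|-2\lambda^*)_+\ge|\gamma|_{(k)}\bigl(|\gamma|_{(k)}-2\lambda^*\sqrt k\bigr)\ge cC_*t^2\rho .
\]
The last step holds for large $C_*$. Indeed, (a) gives $|\Sigma\delta|_{(k)}^2\ge C_*t^2\rho/64$, while $|\gamma-\Sigma\delta|_2\le Ct$ and $\lambda^*\sqrt k\le6t\sqrt\rho$.

The variable $\ip{S_{\lambda^*}(\xi)}\gamma$ has mean zero by symmetry. Splitting the coordinates at $|\gamma_j|=4\lambda^*$ shows that $|\gamma|_2^2\le2H_0+16p(\lambda^*)^2$. The Gaussian Poincar\'e inequality, $\operatorname{Var}f(\xi)\le\|\Gamma\|\,\E|\nabla f(\xi)|_2^2$, and \eqref{eq:noise} now give
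\[
\operatorname{Var}\ip{S_{\lambda^*}(\xi)}\gamma\le t^2e^{-9z/2}|\gamma|_2^2\le Ct^2(H_0+B^2).
\]
Put $W=\sqrt H+B$. By Markov's inequality, it is likely that $|S_{\lambda^*}(\xi)|_2\le CB$ and $|\ip{S_{\lambda^*}(\xi)}\gamma|\le CtW$. Since $w=d+S_{\lambda^*}(\xi)$, we then have
\[
|w|_2\le CW,\qquad w^\top\Sigma\delta=H+\ip{S_{\lambda^*}(\xi)}\gamma+\ip w{\Sigma\delta-\gamma}\ge H-CtW .
\]
By \eqref{eq:z} and \eqref{eq:B},
\[
H/W\ge\tfrac12\min(\sqrt H,H/B)\ge ct\min\bigl(\sqrt{C_*\rho},\,C_*e^z\sqrt\ell\bigr)\ge ct\sqrt{C_*(\ell+z)} .
\]
For large $C_*$, it follows that $w^\top\Sigma\delta/|w|_2\ge ct\sqrt{C_*(\ell+z)}$, and so $g(w)^2\ge cC_*(\ell+z)/\Delta$. By \eqref{eq:weights}, $\log\{1/\pi(A(w))\}\le C(\ell+z)$. This proves \eqref{eq:goal}.

\paragraph{Condition (c).}
If $|v_1^2-v_0^2|\ge\kappa^2\Psi^2/2$, Lemma~\ref{lem:sets} gives $|\mu(A_v)|\ge c\kappa^2\ge cC_*/\sqrt h$, and we are done. Otherwise \eqref{eq:identity} gives
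\begin{equation}\label{eq:corr}
|\beta_\iota^\top\Sigma\delta|\ge\kappa^2\Psi^2/4 .
\end{equation}
We use the half without a change, which has $\bar m=\lfloor n/6\rfloor$ observations.

Suppose first that $r=\operatorname{rank}(\Sigma)\le n/20$, and take $w=\wh\beta$ from (F4). By the formula for the mean of an inverse Wishart matrix, $\Sigma^{1/2}(w-\beta_\iota)$ has mean zero and covariance $\sigma^2\Pi/(\bar m-r-1)$, where $\Pi$ projects on the range of $\Sigma$. It is therefore likely that $|\Sigma^{1/2}w|_2\le C\Psi$ and $|(w-\beta_\iota)^\top\Sigma\delta|\le C\kappa\Psi^2/\sqrt n$. As $\kappa^2\ge C_*/n$, \eqref{eq:corr} gives $g(w)\ge c\kappa^2\ge cC_*/\sqrt h$. The weight of $A(w)$ is $1/10$, so \eqref{eq:goal} holds.

Suppose next that $\Sigma^2=\Sigma$. Then $\|\Sigma\|=1$, and $\Sigma\delta$ has $s$ non-zero entries and norm $\kappa\Psi$. Take $U$ from (F3). With $\chi=\wh v^2/v_\iota^2\in[1/2,2]$, we have $\gamma=\chi\Sigma\beta_\iota$ and $t_U^2=\chi v_\iota^2/\bar m\le t^2:=4\Psi^2/\bar m$. Choose
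\[
\lambda=\lambda^*\ \text{ if }p>ne^{4z},\qquad\lambda=\lambda_2\ \text{ if }p\le ne^{4z},
\]
and let $w=S_\lambda(U)$. In both cases $\lambda\le6t\sqrt z$. It is likely that $|\ip\xi{\Sigma\delta}|\le Ct\kappa\Psi$. Since $|w-U|_\infty\le\lambda$, $sz\le\rho$ and $\kappa^2\ge C_*\rho/n$, \eqref{eq:corr} gives
\[
|w^\top\Sigma\delta|\ge\kappa^2\Psi^2/8-(Ct+\lambda\sqrt s)\kappa\Psi\ge\kappa^2\Psi^2/16 .
\]
Also $|w|_2\le2\Psi+|S_\lambda(\xi)|_2$.

If $\lambda=\lambda_2$, then $\E|S_\lambda(\xi)|_2^2\le t^2\min(p,n)\le C\Psi^2$. So it is likely that $g(w)\ge c\kappa^2\ge cC_*/\sqrt h$, and the weight of $A(w)$ is $1/60$. If $\lambda=\lambda^*$, then $B\ge t\sqrt n\ge\Psi$, and it is likely that $|w|_2\le CB$. By \eqref{eq:B},
\[
g(w)\ge\frac{c\kappa^2\Psi}B\ge\frac{c\kappa^2\sqrt{n\ell}\,e^z}\rho\ge\frac{cC_*e^z}{\sqrt h},
\]
while $\log\{1/\pi(A(w))\}\le C(1+z)$ and $h\le\Delta$. In both cases \eqref{eq:goal} follows.\qed

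\subsubsection{Supporting lemmas}

\begin{lem}\label{lem:sets}
Let $A_v=\{(y,x):|y|>\wh v\}$, where $\wh v/v_\iota\in[1/2,2]$ for some $\iota\in\{0,1\}$. Then $|\mu(A_v)|\ge c|v_1^2-v_0^2|/\Psi^2$. Further, $\max\{|\mu(A(w))|,|\mu(A_v)|\}\ge cg(w)$ for all $w\in\R^p$.
\end{lem}

\begin{proof}
Let $v=\max(v_0,v_1)\in[\Psi,\sqrt2\Psi]$. Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Then $|\mu(A_v)|=2|\Phi(\wh v/v_0)-\Phi(\wh v/v_1)|$. One of the two arguments lies in $[1/2,2]$. They differ by at least $|v_1-v_0|/(2v)$, a number not exceeding $1/2$. Hence $|\mu(A_v)|\ge\phi(5/2)|v_1-v_0|/v$, which gives the first claim.

For the second, assume that $g(w)>0$, and let $\varrho_i$ be the correlation of $Y$ and $w^\top x$ under $\p_i$. Sheppard's formula states that $\p_i(A(w))=1/2+\arcsin(\varrho_i)/\pi$. So $|\mu(A(w))|\ge|\varrho_1-\varrho_0|/\pi$. It remains to note that
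$\Psi g(w)=|\varrho_1v_1-\varrho_0v_0|\le v|\varrho_1-\varrho_0|+|v_1-v_0|$.
\end{proof}

\begin{lem}\label{lem:scan}
Assume $0<h\le\Delta$ and \eqref{eq:weights}, and condition on sample 1. There is a constant $C_1$ depending only on $\alpha$ such that, if some candidate $A_*$ satisfies
\[
\mu(A_*)^2\ge C_1\max\bigl\{1/h,\ \Delta^{-1}\log(1/\pi(A_*))\bigr\},
\]
then $\p(\wh q=1,|\wh\theta-\theta|\le h)\ge1-\alpha/2$.
\end{lem}

\begin{proof}
As $|\mu|\le1$, we have $\Delta\ge h\ge C_1\ge16$. For every pair,
\[
\E T(A,m)=\mu(A)\min(\sqrt m,\Delta_2/\sqrt m).
\]
We work on the event $\mc E$ in \eqref{eq:event}. There, for a significant pair, $T$ and $\E T$ have the same sign and $|T|\le2|\E T|$.

\emph{The selected set.} Let $m_*$ be the largest power of two not exceeding $\Delta_2$. For large $C_1$, the hypothesis and \eqref{eq:weights} give $\sqrt{m_*}|\mu(A_*)|>3\zeta(A_*,m_*)$. So $(A_*,m_*)$ is significant, and $\wh q=1$. Write $\wh T=|T(\wh A,\wh m)|$ and $\wh\mu=|\mu(\wh A)|$. Then
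\[
2\wh\mu\sqrt{\Delta_2}\ge\wh T\ge|T(A_*,m_*)|\ge\tfrac23\sqrt{m_*}\,|\mu(A_*)| .
\]
Thus $\wh\mu\ge|\mu(A_*)|/5$, and $h\wh\mu^2\ge C_1/25$.

\emph{The selected scale.} By the form of $\zeta$, we have $\zeta(\wh A,m_*)\le\zeta(\wh A,\wh m)+\zeta(A_*,m_*)\le\wh T$. Whether or not $(\wh A,m_*)$ is significant, it follows that $|T(\wh A,m_*)|\le2\wh T$. Hence
\[
\wh\mu\sqrt{m_*}\le3\wh T\le6\wh\mu\min(\sqrt{\wh m},\Delta_2/\sqrt{\wh m}).
\]
This gives $\Delta_2/72\le\wh m\le72\Delta_2$, and so $c\Delta\le m_0\le\lceil\Delta/4\rceil\le\Delta_3$.

\emph{The location.} Condition also on sample 2. The first $m_0$ observations of sample 3 have law $\p_0$, and the last $m_0$ have law $\p_1$. By Hoeffding's inequality, $\wh a$ is within $\wh\mu/4$ of $\{\p_0(\wh A)+\p_1(\wh A)\}/2$, except with probability at most $2e^{-m_0\wh\mu^2/4}$. Suppose that it is, and move $j$ steps away from $\theta^{(3)}$ in a given direction. The criterion in Step~3 then increases by at least $j\wh\mu/4+\xi_1+\dots+\xi_j$, where the $\xi_i$ are independent and centred, each with range of length at most one.

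By Hoeffding's lemma, $\exp(-\wh\mu\sum_{i\le j}\xi_i-j\wh\mu^2/8)$ is a supermartingale. Ville's maximal inequality gives
\[
\p\Bigl(\sum_{i\le j}\xi_i\le-j\wh\mu/4\text{ for some }j\ge h/6\Bigr)\le e^{-h\wh\mu^2/48}.
\]
Applying this in both directions, we get $|\wh k-\theta^{(3)}|<h/6$, except with probability at most $2e^{-m_0\wh\mu^2/4}+2e^{-h\wh\mu^2/48}$. This is at most $\alpha/4$ for large $C_1$. Finally, $|\wh\theta-\theta|\le h/2+2\le h$.
\end{proof}

\subsection{Proofs for the results in Section~\ref{sec:rates}}

\subsubsection{Proof of Theorem~\ref{thm:det}}

Run the procedure at level $\alpha/2$. Corollary~\ref{cor:upper}(i) with $h=\Delta/\ell_\Delta$, together with Lemma~\ref{lem:rate} below, gives $\tau_{\rm det}\le C\rho_s(L)$. Also $\tau_{\rm det}\le2n$, because $\mc P_s(\tau)$ is empty for $\tau>2n$.

For the lower bound, take $\eta=(1-\alpha)/2$. Theorem~\ref{thm:two} with $\theta_0=0$ and $\theta_1=\lfloor n/2\rfloor$ gives $\tau_{\rm det}\ge c\min\{n,\rho_s(1)\}$. This suffices when $n<2^{10}p$, since then $L\le2$. When $n\ge2^{10}p$, Theorem~\ref{thm:scales} gives $\tau_{\rm det}\ge c\rho_s(L)$.\qed

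\subsubsection{Proof of Theorem~\ref{thm:loc}}

Let $\eta=(1-2\alpha)/4$. Note that $R_s$ changes by at most a constant factor when its arguments do.

\emph{Part (i).} For the lower bound, apply Theorem~\ref{thm:two} with $\theta_1=D$ and $\theta_0=D-2h\ge D/2$. The events $\{|\wh\theta-\theta_i|<h\}$, $i=0,1$, are disjoint. Under one of the two mixtures, the error probability is therefore at least $(1-\eta)/2>\alpha$.

For the upper bound, we have $\kappa_{\rm loc}\le2$ trivially. If $h\le D/\ell_D$, apply Corollary~\ref{cor:upper}(i) with $h/4\le\Delta/\ell_\Delta$ in place of $h$. In general, restrict $\mc D$ to its at most five elements in $[D/16,D]$, and give each the weight $1/5$. Then \eqref{eq:weights} holds for every $h\le\Delta$, and hence so does Corollary~\ref{cor:upper}(i).

\emph{Part (ii).} For the upper bound, apply Corollary~\ref{cor:upper}(i) with $h=\Delta/\max(\ell_\Delta,2/\epsilon)$. By \eqref{eq:R} and Lemma~\ref{lem:rate}, $\Delta R_s(\Delta,h)\le C\rho_s(L+1/\epsilon)$. As before, $\tau_{\rm loc}(\epsilon)\le2n$.

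For the lower bound, use part (i) with $D=\lfloor n/2\rfloor$ and $h=\lceil\epsilon D\rceil\le D/4$. Since $R_s(D,h)\ge\rho_s(n/h)/n$ and $n/h\ge\min(1/\epsilon,n/2)$, we get $\tau_{\rm loc}(\epsilon)\ge c\min\{n,\rho_s(1/\epsilon)\}$. This suffices if $L\le1/\epsilon$.

Otherwise $L>8$, so $n\ge2^{10}p$. The mixture in Theorem~\ref{thm:scales} and its time reversal are within $2\eta$ of each other. An estimate with error below $\epsilon\Delta$ is smaller than $n/2$ under the first mixture, and larger than $n/2$ under the second. One of the two error probabilities is thus at least $(1-2\eta)/2>\alpha$. Hence $\tau_{\rm loc}(\epsilon)\ge c\rho_s(L)\ge(c/2)\rho_s(L+1/\epsilon)$.\qed

\subsubsection{Supporting lemma}

\begin{lem}\label{lem:rate}
There is a universal constant $C$ such that $\Delta R_s(\Delta,\Delta/\ell_\Delta)\le C\rho_s(L)$ for all $1\le\Delta\le n/2$.
\end{lem}

\begin{proof}
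Put $a=\Delta/n$, $y=\sqrt{pL}/s$ and $z=\log(1+y)$. Then $\rho_s(L)=L+sz$, and
\[
\Delta R_s(\Delta,\Delta/\ell_\Delta)=\min\bigl\{\rho_s(\ell_\Delta),\ a\rho_s(\ell_\Delta/a)+\sqrt{\Delta\ell_\Delta}\bigr\}.
\]
Since $1+y\sqrt{1+z}\le(1+y)^2$, we have $\rho_s(L+z)\le L+z+2sz\le3\rho_s(L)$. If $\ell_\Delta\le2(L+z)$, the first term in the minimum is therefore at most $6\rho_s(L)$.

Otherwise $\log(8/a)>e^{2L+2z}\ge2e^L+4z$, so $\sqrt{a/8}\le(p/n)(1+y)^{-2}$. As $\ell_\Delta\le\sqrt{8/a}$, we obtain $\Delta\ell_\Delta\le8n\sqrt{a/8}\le8p(1+y)^{-2}$. Since $\sqrt p\le sy$, this gives
\[
\sqrt{\Delta\ell_\Delta}\le3sy/(1+y)\le3sz .
\]
Next, by concavity of the logarithm and $a\ell_\Delta\le2$,
\[
a\rho_s(\ell_\Delta/a)\le\ell_\Delta+\sqrt{a\ell_\Delta}\;s\log(1+\sqrt p/s)\le\ell_\Delta+2\rho_s(1).
\]
Finally, $\log(8n)\le e^L+\log(8p)\le e^L\log(8p)$. Hence $\ell_\Delta\le L+\log\log(8p)\le C\rho_s(L)$, and the second term in the minimum is at most $C\rho_s(L)$.
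\end{proof}

\end{document}
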